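\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\df}[1]{\emph{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ut}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqa}{\stackrel{{}_+}{=}}
\newcommand{\lem}{\stackrel{{}_*}{<}}
\newcommand{\eqm}{\stackrel{{}_*}{=}}
\newcommand{\lint}[2]{[#1;\,#2)}
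\newcommand{\clint}[2]{[#1;\,#2]}
\newcommand{\opint}[2]{(#1;\,#2)}

\begin{document}

\title{A series for the universal uniform test of randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniform test of randomness is a lower semicomputable function of a measure
$\mu$ and an outcome $x$ whose $\mu$-average is at most~1.
G\'acs proved that a universal one exists over computable metric spaces
satisfying a decidability condition, and Hoyrup and Rojas removed the
condition.
We give a simpler proof, valid over every computable metric space.
The main points are these.
\begin{enumerate}[--]
\item A lower semicomputable function of $(\mu,x)$ is the area of a union of
rectangles whose widths depend only on $\mu$ and whose heights depend only on
$x$.
Inclusion--exclusion then separates the variables, so no effective theory of
integration is needed.
\item The universal test is an explicit series of computable functions.
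No trimming is needed.
\item The same series serves for conditional tests and non-normalized
measures, and yields the addition theorem for algorithmic entropy.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem statement}

Martin-L\"of's theory of randomness~\cite{ML66} starts from a universal test
for a computable measure.
To handle all measures, Levin~\cite{Levin76} made the measure a second
argument of the test.
G\'acs~\cite{Gacs05} carried this idea over to computable metric spaces.
His theory is built on the first of the following results and leads to the
second.
\begin{enumerate}[\upshape (a)]
\item There is a uniform test $\ut_{\mu}(x)$ that dominates every uniform test
to within a constant factor~\cite[Theorem~1]{Gacs05}.
The space is assumed there to have ``recognizable Boolean inclusions''.
\item The algorithmic entropy $H_{\mu}(x)=-\log\ut_{\mu}(x)$ obeys an addition
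theorem, generalizing that of prefix complexity.
\end{enumerate}
Our subject is the proof of~(a), with no extra assumption on the space.
The simplest proofs known to us~\cite{HR09,BGHRS11,GacsNotes} have four steps.
\begin{enumerate}[\upshape 1.]
\item Approximate each lower semicomputable function of $(\mu,x)$ from below
by bounded computable functions on the product space.
\item Prove that the $\mu$-integral of such a function, which itself depends
on $\mu$, is computable from $\mu$.
\item Trim: admit an approximation only for those $\mu$ at which its integral
is found to be below a threshold.
\item Add up the results with summable weights.
\end{enumerate}
The measure theory is in step~2.
It is done in~\cite{HR09} by way of the Prokhorov metric, the semicomputation
of measures of open sets, and the integration operator.
(The integration result sketched in~\cite{Gacs05} invokes Strassen's coupling
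theorem.)
We show that steps 2 and~3 can be dispensed with.

\subsection{Content of the paper}

Section~\ref{s.meas} gives the definitions and one lemma, which performs
step~1 in a different way.
Its approximations are finite sums of products $\pm a(\mu)g(x)$, where $g$ is
one of the functions whose integrals \emph{define} the topology on measures.
Their integrals are therefore computable by linearity.

Section~\ref{s.test} writes down the universal test as a series.
The bound on its integral is a telescoping sum.
Lemma~\ref{l.rect} and the proof of Theorem~\ref{t.univ} make up the whole
proof of~(a).
From measure theory they use only inclusion--exclusion, linearity and monotone
convergence.

Section~\ref{s.add} derives~(b), also for non-normalized measures.
The appendix recalls the basic notions of computable analysis.
It also checks that the proof of~(a) applies when the space of measures is
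presented by the Prokhorov metric.

\subsection{Some history}

Both theorems are known; our contribution is the proof of the first.
G\'acs needed his assumption in order to decide whether a finite approximation
is a test for all measures at once.
Hoyrup and Rojas~\cite[Theorem~6.1.2]{HR09} removed it by treating each
measure separately, and we follow them in this.
Their result is presented by means of trimming
in~\cite[Theorem~7.28]{BGHRS11} and~\cite[Section~4.1]{GacsNotes}; these are
the closest earlier proofs.
A recent treatment over the Cantor space, in terms of semimeasures, also uses
trimming~\cite{Canel26}.

The weighted sum over all programs is standard, and the hat functions are
those of~\cite{Gacs05}.
That paper also has a series for $\ut_{\mu}(x)$, in its Section~4, but the
coefficients come from a universal conditional semimeasure, and the series
describes a test already known to exist.
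Dividing the terms of a positive series by the squares of its partial sums is
the classical device of Abel and Dini~\cite[\S39]{Knopp}.
We have not seen this device, or the rectangles of Lemma~\ref{l.rect}, used to
construct uniform tests.

A result of type~(b) was proved by Vovk and V'yugin~\cite{VV93}.
We deduce~(b) by the known method of constructing one test for each
inequality; see Bauwens, Shen and Takahashi~\cite[Theorem~6]{BST17} for
computable measures over sequences.
No novelty is claimed for that deduction.

\subsection{Notation for the paper}

We mostly keep the notation of~\cite{Gacs05}.
Thus $a\wedge b=\min(a,b)$ and $|a|^{+}=\max(a,0)$, and intervals are written
as $\lint{a}{b}$.
The integral of $f$ is $\mu f$, or $\mu^{x}f(x,y)$ if the variable must be
shown.
We write $f\lem g$ for $f=O(g)$, and $f\eqm g$ if this holds in both
directions; $f\eqa g$ means $f=g+O(1)$.
Logarithms are binary.
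Lower semicomputable functions take values in $\clint{0}{\infty}$.

\section{Constructive measure theory}\label{s.meas}

\subsection{Space of measures}

Let $\bX$ be a computable metric space, with distance $d$ and enumerated dense
set $D$.
A \df{hat} is a function
\[
 x\mapsto 1\wedge m\,|s-d(u,x)|^{+}
 \qquad(u\in D,\ s\in\bbQ,\ m=1,2,\dots).
\]
Let $\cF$ be the set of minima of finitely many hats.
The space $\bM=\bM(\bX)$ consists of the Borel probability measures over
$\bX$, with the enumerated subbase
\begin{equation}\label{e.subbase}
 \{\mu:\mu g>r\},\qquad\{\mu:\mu g<r\}\qquad(g\in\cF,\ r\in\bbQ).
\end{equation}
This is the definition in~\cite[Appendix~B]{Gacs05}, where $\cF$ is called
$\cF_{1}$.
It says directly that $\mu\mapsto\mu g$ is computable, uniformly in $g\in\cF$.

Call a constructive topological space a \df{parameter space} if each basic
open set has the form $\{\varphi>0\}$, for a computable real function
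$\varphi$ found effectively from the set.
It suffices to check this on the subbase, since intersections correspond to
minima.
So $\bM$ is a parameter space, with $\varphi=\pm(\mu g-r)$.
So is every computable metric space, with $\varphi=s-d(u,\cdot)$, and every
finite product of parameter spaces.

\subsection{Rectangles}

\begin{lemma}\label{l.rect}
Let $\bP$ be a parameter space.
From a name of a lower semicomputable function $f$ on $\bP\times\bX$ we can
compute functions $0=h_{0}\le h_{1}\le\cdots$ converging to $f$, each given as
a finite sum of terms $\pm a(p)g(x)$ with $a$ computable and $g\in\cF$.
\end{lemma}

\begin{proof}
The name provides rationals $r_{j}\ge0$ and basic open sets $U_{j},V_{j}$ with
\[
 f(p,x)=\sup_{j}\,r_{j}1_{U_{j}}(p)1_{V_{j}}(x).
\]
Here $U_{j}=\{\varphi_{j}>0\}$ and $V_{j}=\{\psi_{j}>0\}$, where $\psi_{j}$ is
a minimum of finitely many functions $s-d(u,\cdot)$.
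Number the pairs $(j,m)$ of positive integers by $i=1,2,\dots$, and put
\[
 a_{i}=r_{j}\wedge m|\varphi_{j}|^{+},\qquad
 g_{i}=1\wedge m|\psi_{j}|^{+},\qquad
 R_{i}=\lint{0}{a_{i}(p)}\times\lint{0}{g_{i}(x)}.
\]
Note that $g_{i}\in\cF$.
If $(p,x)\notin U_{j}\times V_{j}$ then the rectangle $R_{i}$ is empty.
Otherwise it is contained in $\lint{0}{r_{j}}\times\lint{0}{1}$, with equality
for large $m$.
Hence
\[
 \bigcup_{i}R_{i}=\lint{0}{f(p,x)}\times\lint{0}{1},
\]
and the area $h_{n}(p,x)$ of $R_{1}\cup\dots\cup R_{n}$ increases to $f(p,x)$.
By inclusion--exclusion,
\[
 h_{n}(p,x)=\sum_{\emptyset\ne S\subseteq\{1,\dots,n\}}(-1)^{|S|+1}
 \Bigl(\min_{i\in S}a_{i}(p)\Bigr)\Bigl(\min_{i\in S}g_{i}(x)\Bigr).
\]
This has the required form, since $\cF$ is closed under minima.
\end{proof}

\section{Uniform tests}\label{s.test}

\subsection{Universal uniform test}

A \df{test} is a lower semicomputable function $(\mu,x)\mapsto f_{\mu}(x)$ on
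$\bM\times\bX$ with $\mu f_{\mu}\le1$ for all $\mu$.
It is \df{universal} if it dominates every test to within a constant factor.

\begin{theorem}\label{t.univ}
Every computable metric space $\bX$ has a universal test $\ut_{\mu}(x)$.
Moreover, for every lower semicomputable $f$, whether a test or not, there is
a constant $c_{f}>0$ such that
\begin{equation}\label{e.dom}
 \ut_{\mu}(x)\ge c_{f}\,\frac{f_{\mu}(x)}{(1+\mu f_{\mu})^{2}}
 \qquad\text{whenever }\mu f_{\mu}<\infty.
\end{equation}
\end{theorem}

\begin{proof}
Enumerate the lower semicomputable functions on $\bM\times\bX$ by their names
$e=1,2,\dots$.
Let $h_{e,n}$ be the approximations to the $e$th function given by
Lemma~\ref{l.rect}, and let $I_{e,n}(\mu)=\mu^{x}h_{e,n}(\mu,x)$.
This is a finite sum of terms $\pm a(\mu)\cdot\mu g$ with $g\in\cF$, so it is
computable from $e,n,\mu$.
Define
\begin{equation}\label{e.series}
 \ut_{\mu}(x)=\sum_{e\ge1}2^{-e}\sum_{n\ge1}
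 \frac{h_{e,n}(\mu,x)-h_{e,n-1}(\mu,x)}{(1+I_{e,n}(\mu))^{2}}.
\end{equation}
The terms are nonnegative and uniformly computable, so $\ut$ is lower
semicomputable.
Since $0=I_{e,0}\le I_{e,1}\le\cdots$, the $\mu$-integral of the inner sum is
\[
 \sum_{n\ge1}\frac{I_{e,n}-I_{e,n-1}}{(1+I_{e,n})^{2}}
 \le\sum_{n\ge1}\Bigl(\frac{1}{1+I_{e,n-1}}-\frac{1}{1+I_{e,n}}\Bigr)\le1.
\]
Thus $\ut$ is a test.
If $f$ is the $e$th function, then the numerators of the $e$th inner sum add
up to $f_{\mu}(x)$, and its denominators are at most $(1+\mu f_{\mu})^{2}$.
This gives~\eqref{e.dom} with $c_{f}=2^{-e}$.
If $f$ is a test, it gives $\ut\ge2^{-e-2}f$.
\end{proof}

\subsection{Conditions and non-normalized measures}\label{ss.cond}

The proof used only two properties of $\bM$: it is a parameter space, and
$\mu g$ is uniformly computable on it for $g\in\cF$.
It therefore applies without change in the following situations, separately or
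together.
\begin{enumerate}[\upshape 1.]
\item Replace $\bM$ by $\bM\times\bZ$, for a parameter space $\bZ$.
We obtain the universal \df{conditional test} $\ut_{\mu}(x\mid z)$, and
\eqref{e.dom} holds at each pair $(\mu,z)$ where the integral of $f$ is
finite.
The condition $z$ may be any tuple of measures, integers and points of
computable metric spaces.
\item Let $\bM$ consist of all Borel measures that are finite on balls, again
with the subbase~\eqref{e.subbase}.
This includes the counting measure on the integers.
\end{enumerate}
In all cases the universal test is positive everywhere: apply~\eqref{e.dom} to
a hat that is positive at $x$.

The following known fact was not needed above.
It now comes as a by-product, and will be used in the next section.

\begin{corollary}\label{c.int}
If $f$ is lower semicomputable on $\bM\times\bZ\times\bX$, then
$\mu^{x}f(\mu,z,x)$ is lower semicomputable on $\bM\times\bZ$, uniformly in a
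name of $f$.
\end{corollary}

\begin{proof}
It is the supremum of the computable functions $\mu^{x}h_{n}(\mu,z,x)$, with
$h_{n}$ from Lemma~\ref{l.rect}.
\end{proof}

\section{Algorithmic entropy}\label{s.add}

The \df{algorithmic entropy} is $H_{\mu}(x\mid z)=-\log\ut_{\mu}(x\mid z)$; its
values lie in $\lint{-\infty}{\infty}$.
Let $\bX,\bY$ be computable metric spaces, and give $\bX\times\bY$ the maximum
metric.
In this section, measures range either over the probability measures or over
all measures finite on balls.

\subsection{Product measures}

\begin{proposition}\label{p.prod}
The map $(\mu,\nu)\mapsto\mu\times\nu$ is computable.
In the case of probability measures,
$H_{\mu\times\nu}(x,y\mid\mu,\nu)\eqa H_{\mu\times\nu}(x,y)$.
\end{proposition}

\begin{proof}
Given a minimum of hats $g$ over $\bX\times\bY$, we can find hats $G_{1}$ over
$\bX$ and $G_{2}$ over $\bY$ such that $G(x,y)=G_{1}(x)G_{2}(y)$ is 1 wherever
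$g>0$.
By two applications of Corollary~\ref{c.int}, both $(\mu\times\nu)g$ and
$(\mu\times\nu)(G-g)$ are lower semicomputable in $(\mu,\nu)$.
Their sum $\mu G_{1}\cdot\nu G_{2}$ is computable, so they are computable,
uniformly in $g$.
This proves the first statement.

Let $\rho$ range over the probability measures on $\bX\times\bY$, and let $g$
be a minimum of hats over $\bX$.
The integrals $\rho^{x,y}g(x)$ and $\rho^{x,y}(1-g(x))$ are lower
semicomputable with sum~1, hence computable.
So the marginal $\rho_{1}$ is computable from $\rho$, and likewise $\rho_{2}$.
It follows that $\ut_{\rho}(x,y\mid\rho_{1},\rho_{2})$ is a test.
Conversely, $\ut_{\rho}(x,y)$ is a conditional test that ignores its
condition.
By universality, $\ut_{\rho}(x,y\mid\rho_{1},\rho_{2})\eqm\ut_{\rho}(x,y)$.
Now take $\rho=\mu\times\nu$.
\end{proof}

\subsection{Addition theorem}

The entropy $H_{\mu}(x\mid\nu)$ appears as a condition in the addition theorem.
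As in the proof in~\cite{Gacs05}, it enters there as an integer.
We make the rounding explicit.

\begin{theorem}\label{t.add}
If $H_{\mu}(x\mid\nu)$ is finite, and $k$ is an integer within distance 1 of
it, then
\begin{equation}\label{e.add}
 H_{\mu\times\nu}(x,y\mid\mu,\nu)\eqa
 H_{\mu}(x\mid\nu)+H_{\nu}(y\mid x,k,\mu),
\end{equation}
with a constant independent of $\mu,\nu,x,y,k$.
If $H_{\mu}(x\mid\nu)=-\infty$, then the left-hand side is $-\infty$ as well.
For probability measures, the left-hand side can be replaced by
$H_{\mu\times\nu}(x,y)$.
\end{theorem}

\begin{proof}
Suppressing the measures, write
\[
 T(x,y)=\ut_{\mu\times\nu}(x,y\mid\mu,\nu),\quad
 A(x)=\ut_{\mu}(x\mid\nu),\quad
 B_{i}(x,y)=\ut_{\nu}(y\mid x,i,\mu).
\]
These are lower semicomputable in all their arguments, including $\mu,\nu$;
for $T$ this uses Proposition~\ref{p.prod}.
For $k$ as in the theorem we have $2^{-k-1}\le A(x)\le2^{-k+1}$, so
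\eqref{e.add} amounts to $T\eqm2^{-k}B_{k}$.

For the lower bound on $T$, consider the lower semicomputable function
\[
 F(x,y)=\sum_{i\in\bbZ:\ 2^{-i}<4A(x)}2^{-i}B_{i}(x,y).
\]
We have $\nu^{y}F(x,y)\le8A(x)$, and so $(\mu\times\nu)F\le8$.
Apply~\eqref{e.dom} over $\bX\times\bY$, with condition $(\mu,\nu)$, at the
measure $\mu\times\nu$.
We get $F\lem T$, and $2^{-k}B_{k}$ is one of the terms of $F$.

For the upper bound, $\nu^{y}T(x,y)$ is lower semicomputable by
Corollary~\ref{c.int}, and its $\mu$-integral is at most~1.
Hence $\nu^{y}T(x,y)\le cA(x)$ for a constant $c$.
Regard $2^{i}T(x,y)$ as a lower semicomputable function of $\nu$, $y$ and the
condition $(x,i,\mu)$.
At $i=k$ its $\nu$-integral is at most $2c$, so~\eqref{e.dom} gives
$2^{k}T\lem B_{k}$.

If $A(x)=\infty$, then all integers $i$ occur in $F$.
By universality $0<\ut_{\nu}(y)\lem B_{i}(x,y)$ uniformly in $i$, so $F$ and
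$T$ are infinite.
The last statement follows from Proposition~\ref{p.prod}.
\end{proof}

\begin{example}
For non-normalized measures, the condition $\mu,\nu$ on the left
of~\eqref{e.add} is necessary.
Let $\bX=\{x\}$, and let $\lambda$ be Lebesgue measure on $\bY=\clint{1}{2}$.
For $b\in\bY$, let $\mu$ have mass $b$ and let $\nu=\lambda/b$.
The product $\mu\times\nu$ does not depend on $b$, so $H_{\mu\times\nu}(x,b)$
is finite for almost all $b$.
But $|y-\mu(\bX)|^{-1/2}$ is lower semicomputable in $(\mu,y)$, has finite
$\nu$-integral, and is infinite at $y=b$.
By~\eqref{e.dom}, $H_{\nu}(b\mid x,k,\mu)=-\infty$.
\end{example}

\section{Conclusion}

The difficulty with a uniform test is that $\mu$ occurs both in the integrand
and as the measure of integration.
Rectangles put these two occurrences into separate factors.
After that, the universal test can be written down directly from the
definitions, as the series~\eqref{e.series}.

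\appendix

\section{Computable analysis}

\subsection{Constructive topological spaces}

For background, see~\cite{Weihrauch00}.
A \df{constructive topological space} comes with an enumerated subbase
covering it.
Its \df{basic open sets} are the intersections of one or more subbase
elements, finite in number.
The basic open sets of a product are the products of basic open sets.
A set is \df{r.e.~open} if it is the union of a recursively enumerable family
of basic open sets.
A map is \df{computable} if the preimages of subbase elements are uniformly
r.e.~open.

A \df{computable metric space} has an enumerated dense set $D$ on which the
distance is computable.
Its subbase consists of the open balls with center in $D$ and rational radius.
The distance is then a computable function on the whole space.

A function $f\ge0$ is \df{lower semicomputable} if $\{(w,r):f(w)>r\}$ is
r.e.~open.
If this set is enumerated as a union of nonempty rational intervals times basic
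open sets, $\bigcup_{j}W_{j}\times\opint{q_{j}}{r_{j}}$, then
$f=\sup_{j}|r_{j}|^{+}1_{W_{j}}$.
Conversely, every such supremum is lower semicomputable.
We therefore take as a \df{name} of $f$ an index of an r.e.~set of pairs
$(r_{j},W_{j})$ with $r_{j}\ge0$.
Every index is a name: by emitting a pair with $r_{j}=0$ at each idle step, we
turn any enumeration into a total computable sequence.

We have used the routine closure properties.
Computable functions are closed under composition, arithmetic operations,
minima and maxima.
Lower semicomputable functions are closed under products, substitution of
computable maps, and effective countable sums and suprema.
If two lower semicomputable functions have a computable sum, then both are
computable.

\subsection{Prokhorov distance}

The space of probability measures is often presented as a computable metric
space instead of by~\eqref{e.subbase}.
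Its dense set then consists of the measures with rational weights on finitely
many points of $D$.
The distance $p(\mu,\nu)$ is the infimum of those $\eps$ for which
$\mu(E)\le\nu(E^{\eps})+\eps$ holds for all Borel sets $E$, where $E^{\eps}$
is the open $\eps$-neighborhood of $E$.
The two presentations are equivalent, but Theorem~\ref{t.univ} does not depend
on this fact: the two properties in Subsection~\ref{ss.cond} can be checked
directly.
A computable metric space is a parameter space.
If $g\in\cF$ has Lipschitz constant $m$ and $p(\mu,\nu)<\eps$, then
\[
 \mu g=\int_{0}^{1}\mu\{g>s\}\,ds
 \le\int_{0}^{1}\nu\{g>s-m\eps\}\,ds+\eps
 \le\nu g+(m+1)\eps,
\]
and symmetrically with $\mu,\nu$ exchanged.
For $\nu$ in the dense set, $\nu g$ is a computable finite sum.
So $\mu g$ is computable from $\mu$ and $g$.

\end{document}
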